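\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathds{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Spec}{{\rm Sp}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\pscal}[1]{\left\langle #1 \right\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}

\title[A short construction of the distinguished extension]{Dirac-Coulomb operators with general charge distribution:\\[0.2cm] a short construction of the distinguished extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Esteban, Lewin and S\'er\'e proved that the Dirac operator with the Coulomb potential of a finite signed measure has a unique self-adjoint extension with domain in $H^{1/2}$, provided that every atom has weight less than one in absolute value. We give a short and elementary proof of their theorem, including its statements on the regularity of the domain, the convergence of cut-off operators and the essential spectrum. Everything follows from one a priori estimate, which is a local Kato-Rellich bound with the weight $|x-R|^a$ at each heavy nucleus $R$. The proof also shows that the domain lies in $H^s$ for some $s>1/2$, and it gives a rate for the norm-resolvent convergence.
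\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An electron moving near heavy nuclei has to be described by the Dirac operator~\cite{Thaller}. Its kinetic energy is then of order one and scales exactly like the Coulomb attraction. For this reason, the mere definition of the Hamiltonian depends on the size of the nuclear charges. Since the operator is unbounded in both directions, the Friedrichs extension is not available to settle the question.

In this paper the external charge is an arbitrary finite signed Borel measure $\mu$ on $\R^3$, and the operator is
\begin{equation}
\boxed{D_0-V_\mu,\qquad V_\mu:=\mu\ast\frac1{|x|},}
\label{eq:operator}
\end{equation}
with $D_0$ the free Dirac operator. Esteban, Lewin and S\'er\'e~\cite[Thm.~2.1]{ELS} constructed a distinguished self-adjoint extension of~\eqref{eq:operator} under the assumption
\begin{equation}
|\mu(\{R\})|<1\qquad\text{for every $R\in\R^3$.}
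\label{eq:hyp}
\end{equation}
Their theorem is the starting point for optimizing the lowest eigenvalue over all charge distributions, a problem recently solved by Ammari and Qiu~\cite{AQ}.

Our purpose is to give a simpler proof of this theorem. Hardy's inequality shows that $V_\mu$ is a small perturbation of $D_0$ when the total charge is below $1/2$. If the $L^2$ norm is weighted by $|x|^a$ with $0\leq a\leq1/2$, the admissible charge at the origin goes up to $1/2+a$, and an additional small charge \emph{of any shape} is still a small perturbation. Near any given point, a finite measure is one atom plus a small charge. We therefore obtain local estimates for $D_0-V_\mu$, and these add up by the triangle inequality because the operator is of order one. The resulting a priori bound makes the resolvents of the cut-off operators a Cauchy sequence, and the theorem follows.

In Section~\ref{sec:result} we fix the notation, state the theorem and compare the argument with earlier ones. Section~\ref{sec:proof} contains the complete proof.

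\section{Distinguished self-adjoint extension for a general charge}\label{sec:result}

\subsection{Notation}
With $\sigma_1,\sigma_2,\sigma_3$ the Pauli matrices, we set
$$D_0=T+\beta,\qquad T=-i\alpha\cdot\nabla,\qquad
\alpha_k=\begin{pmatrix}0&\sigma_k\\ \sigma_k&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix}.$$
Spinors take values in $\C^4$, and we drop $(\R^3,\C^4)$ from the names of function spaces. The $L^2$ norm is denoted by $\|u\|$, and $\|u\|_{H^t}:=\|(1-\Delta)^{t/2}u\|$. Since $T^2=-\Delta$ and $D_0^2=1-\Delta$, we have
$$\|Tu\|=\|\nabla u\|,\qquad \|D_0u\|_{H^{t-1}}=\|u\|_{H^t}.$$
The operator $D_0$ is self-adjoint on $H^1$, with spectrum $(-\infty,-1]\cup[1,\infty)$.

Let $\mu$ be any finite signed measure. Since $|x|^{-1}\in L^2+L^4$, we have $V_\mu\in L^2+L^4\subset L^2_{\rm loc}$. Integrating Hardy's inequality $\||x-y|^{-1}u\|\leq2\|\nabla u\|$ against $d|\mu|(y)$ gives, by Minkowski's inequality,
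\begin{equation}
\norm{V_\mu u}\leq 2|\mu|(\R^3)\norm{Tu},\qquad u\in H^1.
\label{eq:Hardy}
\end{equation}
We recall the Heinz inequality~\cite{Heinz}: if $A,B\geq0$ are self-adjoint and $\|Au\|\leq\|Bu\|$ on $\cD(B)\subset\cD(A)$, then $\|A^tu\|\leq\|B^tu\|$ on $\cD(B^t)\subset\cD(A^t)$ for $0\leq t\leq1$. Applied to~\eqref{eq:Hardy}, it yields
\begin{equation}
\norm{|V_\mu|^t u}\leq \big(2|\mu|(\R^3)\big)^t\norm{u}_{H^t},\qquad u\in H^t,\quad 0\leq t\leq1.
\label{eq:Hardy_frac}
\end{equation}

\subsection{Distinguished self-adjoint extension}
For a potential bounded by $\nu/|x|$ with $\nu<1$, the distinguished extension goes back to the 1970s. Schmincke~\cite{Schmincke} obtained it by multiplying the operator by a power of $|x|$, and W\"ust~\cite{Wust} by cutting off the potential. Nenciu~\cite{Nenciu76} characterized it by the inclusion of its domain in $H^{1/2}$. See also~\cite{KlaWus,Kato,ADV} and the review~\cite{Gallone}. Finitely many centers were treated in~\cite{Nenciu77,Klaus,Karnarski}. Another approach, based on quadratic forms~\cite{EstLos,DES}, reaches the critical charge $\nu=1$.

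The potential of a general measure can be unbounded near every point of $\R^3$. This case is covered by the following result, in which (i)--(iv) form the theorem of Esteban, Lewin and S\'er\'e.

\begin{thm}[Distinguished self-adjoint extension]\label{thm:main}
Assume that the finite signed Borel measure $\mu$ on $\R^3$ satisfies~\eqref{eq:hyp}. Denote by $R_1,\dots,R_K$, with $K\geq0$, the points at which $|\mu(\{R\})|\geq1/2$.
\begin{itemize}
\item[(i)] The operator $D_0-V_\mu$, with initial domain $C^\infty_c$ or $H^1$, has exactly one self-adjoint extension $D_\mu$ such that $\cD(D_\mu)\subset H^{1/2}$.
\item[(ii)] If $u\in\cD(D_\mu)$ and $r>0$, then $\nabla u$ is square-integrable outside of $\bigcup_{j=1}^KB_r(R_j)$.
\item[(iii)] With $V_n:=V_\mu\1(|V_\mu|\leq n)$, we have $D_0-V_n\to D_\mu$ in the norm-resolvent sense.
\item[(iv)] $\Spec_{\rm ess}(D_\mu)=(-\infty,-1]\cup[1,\infty)$.
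\end{itemize}
More precisely, let $d(x):=\min(1,|x-R_1|,\dots,|x-R_K|)$ and choose any $a$ such that
\begin{equation}
0\leq a<\frac12,\qquad |\mu(\{R_j\})|<\frac12+a\quad\text{for $j=1,\dots,K$.}
\label{eq:choice_a}
\end{equation}
Then every $u\in\cD(D_\mu)$ satisfies $u\in H^{1-a}$ and $d^a\nabla u\in L^2$, and
\begin{equation}
\norm{(D_\mu\pm i)^{-1}-(D_0-V_n\pm i)^{-1}}\leq C\,n^{2a-1}.
\label{eq:rate}
\end{equation}
\end{thm}

An exponent as in~\eqref{eq:choice_a} exists by~\eqref{eq:hyp}, since $K$ is finite. The theorem is proved in Section~\ref{sec:proof}.

The proof in~\cite{ELS}, which is the only one we know for general $\mu$, shows that the Birman-Schwinger operator $\sqrt{|V_\mu|}(D_0+i\eta)^{-1}\sqrt{|V_\mu|}$ has norm less than one for large $\eta$. This operator is non-local, so that all parts of the measure interact. The non-atomic part is handled by two compactness lemmas, based on a double tiling of space and on Cwikel's inequality. Pairs of nuclei are handled by pointwise bounds on the resolvent kernel, and single nuclei by the sharp resolvent estimate of~\cite{Wust77,Kato}. The conclusion is then drawn from~\cite{Nenciu76,KlaWus,Klaus}, with a separate argument for~(ii).

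None of these tools is needed here. We estimate the differential operator instead of its inverse, so there are no interaction terms. The small atoms and the non-atomic part are never told apart. Besides~\eqref{eq:Hardy} and~\eqref{eq:Hardy_frac}, we only use spherical harmonics, a partition of unity and textbook operator theory. We do not revisit the results of~\cite{ELS} on min-max formulas, nor the Birman-Schwinger bound on which they rely.

Several ingredients of our argument are known. The closest precedent is the one-center work of Schmincke~\cite{Schmincke}, to whom the use of a power weight is due. The cut-off procedure is W\"ust's~\cite{Wust}. Inequality~\eqref{eq:weighted_Hardy} below can be found in~\cite{AdiTin} (see also~\cite{DELV} for $a=1/2$, and~\cite[Prop.~9]{DEFL}), and we include its proof. The local character of self-adjointness for Dirac operators is a classical theme~\cite{Chernoff,Klaus,Karnarski}. The splitting of $\mu$ into a near and a far part is used in~\cite{ELS}, without weight, to prove~(ii), and the description~\eqref{eq:domain} of the domain is recorded in~\cite{AQ}. Our contribution is the observation that the weighted bound tolerates an arbitrary small measure, and that the whole theorem follows from the resulting a priori estimate.

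\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin with two lemmas. The first one is a weighted version of~\eqref{eq:Hardy}, in which a charge sitting at the origin costs less.

\begin{lemma}[Weighted relative bound]\label{lem:weighted}
Let $0\leq a\leq1/2$ and let $\rho\geq0$ be a finite measure on $\R^3$. For all $u\in C^\infty_c$ we have
\begin{equation}
\norm{|x|^aV_\rho u}\leq\left(\frac{\rho(\{0\})}{\frac12+a}+3\rho(\R^3\setminus\{0\})\right)\norm{|x|^aTu}
\label{eq:relative}
\end{equation}
and
\begin{equation}
\norm{Tu}_{H^{-a}}+\norm{|x|^a\nabla u}\leq4\norm{|x|^aTu}.
\label{eq:embedding}
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma:=1/2+a\in[1/2,1]$. We first show that
\begin{equation}
\gamma\norm{|x|^{a-1}u}\leq\norm{|x|^aTu}.
\label{eq:weighted_Hardy}
\end{equation}
Let $L=-ix\wedge\nabla$, and let $S=\sigma\cdot L$ act on the upper and lower components of $u$. This symmetric operator only involves the angular variable $\omega=x/|x|$, and $S(S+1)=L^2$. On spherical harmonics of degree $\ell\geq1$ its eigenvalues are thus $\ell$ or $-\ell-1$, whereas $S=0$ for $\ell=0$. The value $-1$ does not occur, hence $(S+\gamma)^2\geq\gamma^2$.

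With $r=|x|$, the product rule for Pauli matrices gives
$$(\alpha\cdot x)(\alpha\cdot\nabla)=r\partial_r-S=A-(S+\gamma),\qquad A:=r\partial_r+\gamma.$$
Denote by $\|\cdot\|_*$ the $L^2$ norm for the measure $|x|^{2a-2}dx=r^{2a}dr\,d\omega$. An integration by parts in $r$ shows that $A$ is antisymmetric on $C^\infty_c$ for this measure. It commutes with $S$, so the cross term vanishes in
$$\norm{|x|^aTu}^2=\norm{Au-(S+\gamma)u}_*^2=\norm{Au}_*^2+\norm{(S+\gamma)u}_*^2\geq\gamma^2\norm{u}_*^2.$$
This is~\eqref{eq:weighted_Hardy}.

Next we consider $v:=|x|^au\in H^1$. From~\eqref{eq:weighted_Hardy} and $a/\gamma\leq1/2$ we get
\begin{equation}
\norm{\nabla v}=\norm{Tv}\leq\norm{|x|^aTu}+a\norm{|x|^{a-1}u}\leq\frac32\norm{|x|^aTu}.
\label{eq:v}
\end{equation}
Write $\rho=\rho(\{0\})\delta_0+\rho'$. We estimate the contribution of the atom by~\eqref{eq:weighted_Hardy}, and $\|V_{\rho'}v\|$ by~\eqref{eq:Hardy} and~\eqref{eq:v}. This gives~\eqref{eq:relative}.

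Finally, we have
$$\norm{|x|^a\nabla u}\leq\norm{\nabla v}+a\norm{|x|^{a-1}u}\leq2\norm{|x|^aTu}.$$
By~\eqref{eq:Hardy_frac} for the measure $\delta_0$, we also have $\||x|^{-a}\phi\|\leq2\|\phi\|_{H^a}$. By duality $\|Tu\|_{H^{-a}}\leq2\||x|^aTu\|$, and~\eqref{eq:embedding} follows.
\end{proof}

From now on $\mu$, $d$ and $a$ are as in Theorem~\ref{thm:main}. The letter $C$ stands for constants which depend only on $\mu$ and $a$.

\begin{lemma}[A priori estimate]\label{lem:apriori}
For every measurable function $W$ such that $|W|\leq|V_\mu|$ and every $u\in H^1$, we have
\begin{equation}
\boxed{\norm{u}_{H^{1-a}}+\norm{d^a\nabla u}\leq C\big(\norm{(D_0-W)u}+\norm{u}\big).}
\label{eq:apriori}
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:Hardy} both sides are continuous on $H^1$, so we may take $u\in C^\infty_c$. We first prove~\eqref{eq:apriori} for $u$ supported close to a given point $y\in\R^3\cup\{\infty\}$. For $0<r<1$, define two neighborhoods $U\subset U'$ of $y$ by
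$$\begin{cases}
U=B_r(y),\quad U'=B_{2r}(y)&\text{if $y\in\R^3$,}\\
U=\{|x|>r^{-1}+r\},\quad U'=\{|x|>r^{-1}\}&\text{if $y=\infty$,}
\end{cases}$$
and let $\rho:=\1_{U'}|\mu|$. Since $U$ is at distance $r$ from the complement of $U'$, we have
\begin{equation}
|W|\leq V_\rho+\frac{|\mu|(\R^3)}{r}\qquad\text{on $U$.}
\label{eq:near_far}
\end{equation}
Since $\mu$ is finite, $\rho(\R^3\setminus\{y\})\to0$ when $r\to0$. We introduce the weight
$$w(x):=\begin{cases}|x-y|^a&\text{if $y\in\{R_1,\dots,R_K\}$,}\\ 1&\text{otherwise,}\end{cases}$$
and claim that, for $r$ small enough, there is a $\theta<1$ such that
\begin{equation}
\norm{wV_\rho u}\leq\theta\norm{wTu}\qquad\text{for all $u\in C^\infty_c$.}
\label{eq:theta}
\end{equation}
If $y=R_j$, this is~\eqref{eq:relative} translated to $y$, because $\rho(\{y\})<1/2+a$. Otherwise $\rho(\R^3)<1/2$ for small $r$, and this is~\eqref{eq:Hardy}.

Fix such an $r$ and let $u\in C^\infty_c$ be supported in $U$, where $w\leq1$. We write $Tu=(D_0-W)u+Wu-\beta u$ and obtain from~\eqref{eq:near_far} and~\eqref{eq:theta}
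$$\norm{wTu}\leq\norm{(D_0-W)u}+\theta\norm{wTu}+\left(1+\frac{|\mu|(\R^3)}{r}\right)\norm{u}.$$
The middle term can be absorbed in the left side. On the other hand, we have $\|u\|_{H^{1-a}}=\|D_0u\|_{H^{-a}}$ and $d^a\leq w$, so that
$$\norm{u}_{H^{1-a}}+\norm{d^a\nabla u}\leq\norm{u}+\norm{Tu}_{H^{-a}}+\norm{w\nabla u}\leq\norm{u}+4\norm{wTu}.$$
The last inequality is~\eqref{eq:embedding} if $y=R_j$, and it is obvious if $w=1$. This proves~\eqref{eq:apriori} for $u$ supported in $U$, with a constant depending on $y$ but not on $W$.

Finitely many of these neighborhoods $U$ cover the compact space $\R^3\cup\{\infty\}$. Let $\sum_k\chi_k=1$ be a smooth partition of unity subordinate to this cover. Each $\chi_k$ is constant outside of a compact set, hence
$$\norm{(D_0-W)(\chi_ku)}\leq\norm{(D_0-W)u}+\norm{\nabla\chi_k}_{L^\infty}\norm{u}$$
with $\norm{\nabla\chi_k}_{L^\infty}<\infty$. For a general $u\in C^\infty_c$, we apply the local estimate to each $\chi_ku$ and sum over $k$.
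\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Throughout, $s:=1-a\in(1/2,1]$ and $z\in\{i,-i\}$.

\subsubsection*{Step 1. Definition of $D_\mu$}
For $u\in L^2$ we have $V_\mu u\in L^1_{\rm loc}$, so $(D_0-V_\mu)u$ is a distribution. Let $D_\mu$ be the operator $D_0-V_\mu$ on
\begin{equation}
\cD(D_\mu):=\big\{u\in H^{1/2}\ :\ (D_0-V_\mu)u\in L^2\big\}.
\label{eq:domain}
\end{equation}
This domain contains $H^1$ by~\eqref{eq:Hardy}. By~\eqref{eq:Hardy_frac} with $t=1/2$, $D_0-V_\mu$ is bounded from $H^{1/2}$ to $H^{-1/2}$. The form $\pscal{v,(D_0-V_\mu)u}$ is Hermitian on $C^\infty_c$, hence on $H^{1/2}$ by density. Thus $D_\mu$ is symmetric.

\subsubsection*{Step 2. The cut-off resolvents converge}
Since $V_n$ is bounded, $D_0-V_n$ is self-adjoint on $H^1$. Let $G_n(z):=(D_0-V_n-z)^{-1}$. For $f\in L^2$ and $u=G_n(z)f$ we have $\|(D_0-V_n)u\|^2+\|u\|^2=\|f\|^2$. Lemma~\ref{lem:apriori} with $W=V_n$ then gives
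\begin{equation}
\norm{G_n(z)f}_{H^s}+\norm{d^a\nabla G_n(z)f}\leq C\norm{f},
\label{eq:uniform}
\end{equation}
uniformly in $n$. For $m\geq n$ we have
$$|V_m-V_n|\leq|V_\mu|\1(|V_\mu|>n)\leq n^{1-2s}|V_\mu|^{2s}.$$
The resolvent identity, \eqref{eq:Hardy_frac} with $t=s$ and~\eqref{eq:uniform} imply
\begin{align}
\big|\pscal{g,\big(G_m(z)-G_n(z)\big)f}\big|
&=\big|\pscal{G_m(\bar z)g,(V_m-V_n)G_n(z)f}\big|\nonumber\\
&\leq n^{1-2s}\norm{|V_\mu|^sG_m(\bar z)g}\norm{|V_\mu|^sG_n(z)f}\nonumber\\
&\leq Cn^{1-2s}\norm{g}\norm{f}.
\label{eq:Cauchy}
\end{align}
As $s>1/2$, the sequence $G_n(z)$ converges in norm to a bounded operator $G(z)$.

\subsubsection*{Step 3. Proof of (i)--(iii)}
Let $f\in L^2$. Then $u_n:=G_n(z)f$ tends to $u:=G(z)f$ in $L^2$. By~\eqref{eq:uniform} and weak compactness,
\begin{equation}
u\in H^s\subset H^{1/2}\qquad\text{and}\qquad d^a\nabla u\in L^2(\R^3\setminus\{R_1,\dots,R_K\}).
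\label{eq:regularity}
\end{equation}
Since $V_n\to V_\mu$ in $L^2_{\rm loc}$, we have $V_nu_n\to V_\mu u$ in $L^1_{\rm loc}$. Passing to the limit in $(D_0-V_n-z)u_n=f$ in the sense of distributions, we find that $u\in\cD(D_\mu)$ and $(D_\mu-z)u=f$.

Both $D_\mu+i$ and $D_\mu-i$ are therefore onto, so the symmetric operator $D_\mu$ is self-adjoint and $(D_\mu-z)^{-1}=G(z)$. Letting $m\to\infty$ in~\eqref{eq:Cauchy} gives~\eqref{eq:rate} and~(iii). Every element of $\cD(D_\mu)$ is of the form $G(z)f$, hence satisfies~\eqref{eq:regularity}. This contains~(ii).

For uniqueness, let $D'$ be a self-adjoint extension of the operator on $C^\infty_c$ with $\cD(D')\subset H^{1/2}$. For $u\in\cD(D')$ and $\phi\in C^\infty_c$ we have $\pscal{\phi,D'u}=\pscal{(D_0-V_\mu)\phi,u}$. This means that $(D_0-V_\mu)u=D'u\in L^2$, that is, $D'\subset D_\mu$. Both operators being self-adjoint, they are equal. Since $C^\infty_c\subset H^1\subset\cD(D_\mu)$, we have proved~(i) for both initial domains.

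\subsubsection*{Step 4. Proof of (iv)}
The function $V_n$ is bounded and dominated by $|V_\mu|\in L^2+L^4$, hence it is in $L^4$. Multiplication by $V_n\1(|x|\leq\ell)$ is compact from $H^1$ to $L^2$ by Rellich's theorem. It converges in norm to multiplication by $V_n$ when $\ell\to\infty$, because $H^1\subset L^4$. Thus
$$G_n(i)-(D_0-i)^{-1}=G_n(i)\,V_n(D_0-i)^{-1}$$
is compact, and so is its norm limit $(D_\mu-i)^{-1}-(D_0-i)^{-1}$. By Weyl's theorem~\cite[Thm.~XIII.14]{ReeSim4}, two self-adjoint operators whose resolvents differ by a compact operator have the same essential spectrum. This gives~(iv) and ends the proof.
\end{proof}

\end{document}
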